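\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dif}{\mathrm{d}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Multiple ergodic averages along integers with missing digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that polynomial multiple ergodic averages for nilpotent group actions converge in norm along the integers that omit prescribed non-zero digits, and that a positive proportion of these integers are times of multiple recurrence.
This extends results for powers of a single transformation to the generality of the theorems of Walsh and Leibman.
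More generally, along every automatic set that is not sparse, both properties are decided by rotations on finite cyclic groups.
\end{abstract}
\maketitle

\section{Introduction}
Let a nilpotent group $G$ act on a probability space $(X,\mu)$ by measure-preserving transformations, and on functions by $gf=f\circ g^{-1}$.
For $f_{1},\dots,f_{d}\in L^{\infty}(\mu)$ put
\begin{equation}
\label{eq:w}
w(n):=\prod_{i=1}^{d} g_{i}(n)f_{i},
\qquad
g_{i}(n)=T_{1}^{p_{i,1}(n)}\cdots T_{l}^{p_{i,l}(n)},
\end{equation}
where $T_{j}\in G$ and the $p_{i,j}$ are integer-valued polynomials.
Sequences $g_{i}$ of this form are called \emph{polynomial}.
By Walsh's theorem \cite{Wal12}, in its version for arbitrary F\o lner sequences (see also \cite{ZK16}), for every $q\geq 1$ the limit
\begin{equation}
\label{eq:walsh}
\Lambda_{q}(n):=\lim_{N\to\infty}\frac{1}{2N+1}\sum_{|t|\leq N} w(n+qt)
\end{equation}
exists in $L^{2}(\mu)$, uniformly in $n\in\Z$.
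The sequence $\Lambda_{q}$ is $q$-periodic.

This article concerns the averages
\begin{equation}
\label{eq:avg}
\frac1N\sum_{n=1}^{N} w(k_{n})
\end{equation}
along a set of positive integers $K=\{k_{1}<k_{2}<\cdots\}$ that is defined by conditions on digits.
The model case is the set $K_{b,D}$ of the integers all of whose base $b$ digits lie in a given set $D\subset\{0,\dots,b-1\}$.
It is an example of an \emph{automatic set}: membership can be decided by a finite automaton that reads the base $b$ expansion \cite{AS03}.
For every infinite automatic set there are $\alpha,\gamma\geq 0$ such that
\begin{equation}
\label{eq:growth}
|K\cap[1,Y]|\asymp Y^{\alpha}(\log Y)^{\gamma}
\quad\text{as } Y\to\infty,
\end{equation}
see \cite{CR11}.
The set is called \emph{sparse} if $\alpha=0$.
For $K_{b,D}$ one has $\alpha=\log|D|/\log b$.

\begin{theorem}
\label{thm:main}
Let $K$ be an automatic set that is not sparse.
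\begin{enumerate}
\item\label{it:log}
The averages $\frac{1}{\log N}\sum_{n\leq N}\frac1n w(k_{n})$ converge in $L^{2}(\mu)$.
\item\label{it:conv}
If the sequence $(k_{n}\bmod q)$ has a limiting distribution for every $q$, then the averages \eqref{eq:avg} converge in $L^{2}(\mu)$.
\item\label{it:rec}
If the set $\{n : q\mid k_{n}\}$ has positive lower density for every $q$, and if all $p_{i,j}$ vanish at $0$, then for every $E\subset X$ of positive measure
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^{N}
\mu\big(E\cap g_{1}(k_{n})E\cap\dots\cap g_{d}(k_{n})E\big)>0.
\]
\end{enumerate}
\end{theorem}
Rotations on $\Z/q\Z$ show that the hypotheses on $K$ in \eqref{it:conv} and \eqref{it:rec} are necessary.
They are not always satisfied: an element of $K_{5,\{1,3\}}$ has the same parity as its number of digits.
Sparse sets have to be excluded, since for a suitable $\theta$ even the logarithmic averages of $e(2^{n}\theta)$ diverge.
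Here and below $e(x)=e^{2\pi i x}$.
In the model case we obtain the following.
\begin{corollary}
\label{cor:digits}
If $0\in D$ and $|D|\geq 2$, then the conclusions of \eqref{it:conv} and \eqref{it:rec} hold for $K=K_{b,D}$.
\end{corollary}
By Furstenberg's correspondence principle, a subset of $\Z^{m}$ of positive upper Banach density therefore contains a configuration $x,x+P_{1}(k),\dots,x+P_{d}(k)$ for a positive proportion of all $k\in K_{b,D}$, whenever $P_{i}\colon\Z\to\Z^{m}$ are polynomials with $P_{i}(0)=0$.

The closest earlier results deal with linear iterates of one transformation.
Kra and Shalom \cite{KS24} used nilfactors to analyze such averages along IP sets with rational spectrum, of which $K_{b,\{0,1\}}$ is an example.
Burgin, Fragkos, Lacey, Mena, and Reguera \cite{BFLMR26} proved the recurrence statement of Corollary~\ref{cor:digits} for $g_{i}(n)=T^{in}$.
To our knowledge, both statements were open for several commuting transformations.
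The IP recurrence theorems \cite{FK85,BM00,ZK14} provide infinitely many return times in $K_{b,D}$, but do not estimate their proportion.
Automatic sets of positive density can be approached through Gowers norms \cite{BKM23}, whereas $K_{b,D}$ has density about $Y^{\alpha-1}$ in $[1,Y]$.

The convergence proofs in \cite{Tao08,Wal12} need averaging sets that are almost invariant under translation, and the sets $K_{b,D}\cap[1,Y]$ are not.
We keep only the algebraic part of Walsh's induction on complexity, which is recalled in Section~\ref{sec:order}.
We cut the digit positions into many long windows and show that, in all but a bounded number of them, adding a uniformly distributed element of a long progression hardly changes the average.
The bound does not depend on the system or on the lengths of the windows.
It is proved in Section~\ref{sec:block} by induction on the complexity.
In Section~\ref{sec:selection} we choose the windows so long that \eqref{eq:walsh} applies in each of them, and this gives parts \eqref{it:log} and \eqref{it:conv}.
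Part \eqref{it:rec} is deduced in Appendix~\ref{sec:rec} with the help of results of Leibman \cite{Lei98} and of Andreevski and Hern\'andez \cite{AH26}.
By multilinearity we may assume throughout that the functions $f_{i}$ take values in $[-1,1]$.

\section{Sequences of finite order}
\label{sec:order}
All Hilbert spaces are real, and all measures on $\Z$ are finitely supported probability measures.
For a measure $\rho$ and a sequence $w$ we write
\[
\rho w(n):=\sum_{h}\rho(h)w(n+h),
\]
so that $(\rho*\rho')w=\rho(\rho'w)$.

Let $w$ be a sequence indexed by $\Z$ in the unit ball of a Hilbert space.
We say that $w$ has \emph{order $0$} if it is constant.
A \emph{coefficient of order $s$} is a scalar sequence $\ip{w(n)}{f}$, where $w$ has order $s$ and $\|f\|\leq 1$.
Finally, $w$ has \emph{order $s+1$} if $n\mapsto\ip{w(n+h)}{w(n)}$ is a coefficient of order $s$ for every $h\in\Z$.
By induction, order $s$ implies order $s+1$.

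\begin{lemma}
\label{lem:closure}
The class of coefficients of order $s$ is closed under translations and under finite linear combinations $\sum_{j}a_{j}c_{j}$ with $\sum_{j}|a_{j}|\leq 1$.
If $w$ has order $s\geq 1$, then so does $\rho w$ for every measure $\rho$, and $n\mapsto\frac14\|w(n+t)-w(n)\|^{2}$ is a coefficient of order $s-1$ for every $t\in\Z$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $s$.
For the linear combinations, write $c_{j}=\ip{w_{j}}{f_{j}}$ and use the direct sums $\bigoplus_{j}|a_{j}|^{1/2}w_{j}$ and $\bigoplus_{j}\operatorname{sgn}(a_{j})|a_{j}|^{1/2}f_{j}$.
The other claims follow from the first by expanding the inner products.
\end{proof}

The \emph{$h$-reduction} of a tuple $(g_{1},\dots,g_{d})$ of sequences in a group consists of $g_{1},\dots,g_{d-1}$ and the sequences
\[
n\mapsto g_{d}(n)g_{d}(n+h)^{-1}g_{i}(n+h),
\qquad 0\leq i<d,
\]
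where $g_{0}\equiv 1$.
A tuple has \emph{complexity} $0$ if all its entries are identically $1$.
It has complexity at most $s+1$ if, possibly after reordering it and adding or removing repeated entries, its $h$-reduction has complexity at most $s$ for every $h\geq 1$.
Walsh proved that every tuple of polynomial sequences in a nilpotent group has finite complexity \cite[Theorem 4.2]{Wal12}.
This statement does not involve an action of the group.

\begin{lemma}
\label{lem:finite-order}
The sequence \eqref{eq:w} has finite order.
\end{lemma}
\begin{proof}
We claim that, for a tuple of complexity at most $s$, any measure-preserving action, and any functions with values in $[-1,1]$, the correlation
\[
c(n)=\int\prod_{i=0}^{d}g_{i}(n)f_{i}\,\dif\mu
\]
is a coefficient of order $s$.
This is clear for $s=0$.
Reordering and repeating entries does not change the class of correlations, so for $s\geq 1$ we may assume that all reductions have complexity at most $s-1$.
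We have $c(n)=\ip{v(n)}{f_{d}}$ with $v(n)=g_{d}(n)^{-1}\prod_{i<d}g_{i}(n)f_{i}$.
Applying $g_{d}(n)$ to both vectors shows that, for $h\geq 1$, the sequence $\ip{v(n+h)}{v(n)}$ is a correlation for the $h$-reduction.
For $h=0$ it is a correlation for the $1$-reduction, with some functions equal to $1$.
The case $h<0$ follows by translation.
Hence $v$ has order $s$ by the inductive hypothesis, which proves the claim.

Expanding $p_{i,j}(n+h)$ in the binomial coefficients $\binom{n}{r}$, we see that $\tilde g_{i}(n)=(g_{i}(n+h))_{h\in\Z}$ is a polynomial sequence in the nilpotent group $G^{\Z}$.
Embed $G$ in $G^{\Z}$ diagonally and let $s$ be the complexity of $(g_{1},\dots,g_{d},\tilde g_{1},\dots,\tilde g_{d})$.
The claim, applied to the action of $G^{\Z}$ through its $h$-th coordinate, shows that $\ip{w(n+h)}{w(n)}$ is a coefficient of order $s$.
Thus $w$ has order $s+1$.
\end{proof}

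\section{The block estimate}
\label{sec:block}
Fix a constant $C\geq 1$.
Let $q,q',H$ be positive integers with $q\mid q'$, $q'\leq Cq$, and $q\leq H$.
We call a measure $\rho$ \emph{$(q,q',H)$-admissible} if it is supported on $q\Z\cap[0,H]$ and
\begin{equation}
\label{eq:admissible}
|1-e(\theta t)|^{2}\leq C\,(1+|t|/H)^{2}\,(1-|\hat\rho(\theta)|^{2})
\quad\text{for all } \theta\in\R,\ t\in q'\Z.
\end{equation}
A \emph{block of order $s$} consists of positive integers $q_{0},\dots,q_{s},H$ and measures $\rho^{1},\dots,\rho^{s}$ such that $\rho^{r}$ is $(q_{r-1},q_{r},H)$-admissible for every $r$.
The \emph{measure of the block} is $\rho^{1}*\dots*\rho^{s}$, and its \emph{progressions} are
\[
P^{r}(L):=q_{r}\Z\cap[-LH,LH],
\qquad L\geq 1.
\]
We will use the bounds $|P^{r}(L)|\geq LH/q_{r}$ and, for $r<s$, $|P^{r}(L)|\leq 3LH/q_{r}$.
Omitting $q_{s}$ and $\rho^{s}$ gives a block of order $s-1$.

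In a family of blocks, the data of the $i$-th block carry the subscript $i$.
A set of indices in the subscript of a measure indicates the convolution over that set.

\begin{proposition}
\label{prop:block}
For all $s\geq 0$, $\epsilon>0$, and $L\geq 1$ there is a number $M=M_{C}(s,\epsilon,L)$ with the following property.
Let $w$ have order $s$, let $\nu_{i}$, $i\in I$, be the measures of finitely many blocks of order $s$, and let $W=\nu_{I}w$.
Then, for every $a\in\Z$, all but at most $M$ indices $i\in I$ satisfy
\[
\max_{t\in P_{i}^{s}(L)}\|W(a+t)-W(a)\|\leq\epsilon.
\]
\end{proposition}
The exceptional indices may vary with $w$ and $a$.
Only their number is bounded uniformly.

Condition \eqref{eq:admissible} enters through a Poincar\'e type inequality.
For a vector-valued random variable $Z$ we write $\Var Z=\E\|Z-\E Z\|^{2}$.
\begin{lemma}
\label{lem:poincare}
Let $\rho$ be $(q,q',H)$-admissible, $L\geq 1$, and $L'\geq 12L$.
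Let $x$ be uniformly distributed on $q'\Z\cap[-LH,LH]$, and $u$ on $q\Z\cap[-L'H,L'H]$.
Then, for every sequence $\phi$ in the unit ball of a Hilbert space and every $t\in q'\Z\cap[-LH,LH]$,
\[
\E\|\rho\phi(x+t)-\rho\phi(x)\|^{2}
\lesssim_{C,L}
L'\,\E_{u}\Var_{h\sim\rho}\phi(u+h)+\frac{1}{L'}.
\]
\end{lemma}
\begin{proof}
Let $\chi\colon\R\to[0,1]$ be equal to $1$ on $[-L'H/4,L'H/4]$, vanish outside $[-L'H/2,L'H/2]$, and have Lipschitz constant $4/(L'H)$.
Put $\psi=1_{q\Z}\chi\phi$.
Plancherel's theorem and \eqref{eq:admissible} give
\[
\sum_{n}\|\psi(n+t)-\psi(n)\|^{2}
\lesssim_{C,L}
\sum_{n}\big(\|\psi(n)\|^{2}-\|\rho\psi(n)\|^{2}\big)
=
\sum_{n}\Var_{h\sim\rho}\psi(n+h).
\]
Only the at most $3L'H/q$ points $n\in q\Z\cap[-L'H,L'H]$ contribute to the last sum.
At these points $\|\psi(n+h)-\chi(n)\phi(n+h)\|\leq 4/L'$ for all $h$ in the support of $\rho$, so that sum is
\[
\lesssim \frac{L'H}{q}\Big(\E_{u}\Var_{h\sim\rho}\phi(u+h)+(L')^{-2}\Big).
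\]
Now let $h\sim\rho$ be independent of $x$.
The points $x+h$ and $x+h+t$ lie in $q\Z\cap[-3LH,3LH]$, where $\psi=\phi$, and $x+h$ takes each value with probability at most $q'/H\leq Cq/H$.
By Jensen's inequality the left-hand side of the claim is therefore at most $(Cq/H)\sum_{n}\|\psi(n+t)-\psi(n)\|^{2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
For $s=0$ the sequence $W$ is constant.
Let $s\geq 1$ and suppose that the result holds for $s-1$.
We may assume $\epsilon\leq 1$ and, translating $w$, that $a=0$.

Write $\nu_{i}=\lambda_{i}*\rho_{i}$, where $\rho_{i}=\rho_{i}^{s}$ and $\lambda_{i}$ is the measure of the remaining block of order $s-1$.
For a scalar sequence $R$ put $\bar R=\lambda_{I}R$.
We will use the inductive hypothesis in the following form.
If $R/4$ is a coefficient of order $s-1$, then for all $z\in\Z$, $\eta>0$, and $L'\geq 1$ we have
\begin{equation}
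\label{eq:IH}
\max_{t\in P_{i}^{s-1}(L')}|\bar R(z+t)-\bar R(z)|\leq\eta
\end{equation}
with at most $M_{C}(s-1,\eta/4,L')$ exceptions $i\in I$.

Let $V=\rho_{I}w$, so that $W=\lambda_{I}V$.
Let $I_{0}$ be the set of indices for which the conclusion fails.
For $i\in I_{0}$ choose $t_{i}\in P_{i}^{s}(L)$ with $\|W(t_{i})-W(0)\|>\epsilon$ and put
\[
R_{i}(n):=\|V(n+t_{i})-V(n)\|^{2}\in[0,4].
\]
By Lemma~\ref{lem:closure} the sequence $R_{i}/4$ is a coefficient of order $s-1$, and by Jensen's inequality $\bar R_{i}(0)>\epsilon^{2}$.
We will reach a contradiction if $I_{0}$ is too large.

The parameters are chosen in the following order.
Let
\[
\delta=\epsilon^{2}/100,
\qquad
L_{1}=8L/\epsilon,
\qquad
M_{1}=M_{C}(s-1,\delta/4,2L_{1}),
\]
and fix an integer $m>4M_{1}/\delta$.
Let $C_{1}$ be the implied constant in Lemma~\ref{lem:poincare} with $L_{1}$ in place of $L$.
Choose $L_{2}\geq 12L_{1}$ with $m^{2}C_{1}/L_{2}\leq\delta/2$, put $\kappa=3CL_{2}$, and choose an integer $m'\geq 2m$ with
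\begin{equation}
\label{eq:parameters}
m^{2}C_{1}\Big(\frac{2L_{2}\kappa^{m}}{m'}+\frac{1}{L_{2}}\Big)\leq\delta.
\end{equation}
All these numbers depend only on $s,\epsilon,L,C$.

Let $x_{i},y_{i}$ be uniformly distributed on $P_{i}^{s}(L_{1})$ and let $u_{i}$ be uniformly distributed on $P_{i}^{s-1}(L_{2})$, all of these variables being independent.
A set of indices in the subscript of a random variable indicates the sum over that set.
The variables $x_{i}$ and $x_{i}+y_{i}$ take values in $P_{i}^{s-1}(L_{2})$, and their atoms have mass at most $|P_{i}^{s}(L_{1})|^{-1}$.
Hence
\begin{equation}
\label{eq:domination}
\text{the laws of $x_{i}$ and $x_{i}+y_{i}$ are bounded by $\kappa$ times the law of $u_{i}$.}
\end{equation}

\emph{Step 1.}
If $|I_{0}|$ exceeds a bound depending only on $s,\epsilon,L,C$, then there is a set $A'\subset I_{0}$ with $m'$ elements such that
\begin{equation}
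\label{eq:decoupled}
\E\,|\bar R_{i}(u_{A'\setminus\{i\}})-\bar R_{i}(0)|\leq\delta\kappa^{-m}
\quad\text{for all } i\in A'.
\end{equation}
To see this, choose distinct $i_{1},\dots,i_{m'}\in I_{0}$ uniformly at random, independently of the $u_{i}$.
Fix $p$ and add the variables $u_{i_{r}}$, $r\neq p$, to the argument of $\bar R_{i_{p}}$ one at a time.
Condition on $i_{p}$, on the indices added so far, and on the values of their variables.
The next index is then uniformly distributed among at least $|I_{0}|-m'$ candidates.
By \eqref{eq:IH}, the expected absolute change of $\bar R_{i_{p}}$ is at most
\[
\eta+\frac{4M_{C}(s-1,\eta/4,L_{2})}{|I_{0}|-m'}.
\]
For $\eta=\frac12\delta\kappa^{-m}(m')^{-2}$ and large $I_{0}$ this is at most $2\eta$.
Summing over $r$ and $p$, we see that some choice of the indices satisfies \eqref{eq:decoupled}.

\emph{Step 2.}
Put $V_{i}=\rho_{I\setminus\{i\}}w$, so that $V=\rho_{i}V_{i}$, and let $\Delta_{i}(n)=\Var_{h\sim\rho_{i}}V_{i}(n+h)$.
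If $h_{i}\sim\rho_{i}$ are independent, then $V_{i}(n+h_{i})-V(n)$ is the orthogonal projection of $w(n+h_{I})$ onto the space of mean zero functions of $h_{i}$.
These spaces are mutually orthogonal, so $\sum_{i}\Delta_{i}(n)\leq 1$ for every $n$.
Consequently there is a set $A\subset A'$ with $m$ elements such that
\begin{equation}
\label{eq:small-variance}
\E\,\bar\Delta_{i}(u_{A'})\leq 2/m'
\quad\text{for all } i\in A.
\end{equation}
Define $z=x_{A}+u_{A'\setminus A}$.
By \eqref{eq:domination} and \eqref{eq:decoupled},
\begin{equation}
\label{eq:lower}
\E\,\bar R_{i}(z-x_{i})\geq\bar R_{i}(0)-\delta>\epsilon^{2}/2
\quad\text{for all } i\in A.
\end{equation}

\emph{Step 3.}
We cannot use \eqref{eq:IH} to remove $x_{i}$ from \eqref{eq:lower}, because $i$ may be an exceptional index for $R_{i}$.
We therefore introduce one sequence that serves all $i\in A$, namely
\[
R(n):=\E\|V(n+y_{A})-V(n)\|^{2}\in[0,4].
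\]
By Lemma~\ref{lem:closure}, $R/4$ is a coefficient of order $s-1$.
We claim that
\begin{equation}
\label{eq:R-small}
\E\,\bar R(z)\leq\delta.
\end{equation}
Order the set $A$, write $y_{<i}$ for the sum of the $y_{j}$ with $j\in A$ preceding $i$, and let $n\sim\lambda_{I}$ be independent of everything else.
By telescoping and the Cauchy--Schwarz inequality,
\[
\E\,\bar R(z)\leq m\sum_{i\in A}\E\|V(n+z+y_{<i}+y_{i})-V(n+z+y_{<i})\|^{2}.
\]
In the $i$-th term we fix all variables except $x_{i}$ and apply Lemma~\ref{lem:poincare} to a translate of $V_{i}$, with $t=y_{i}$.
This bounds the term by
\[
C_{1}\big(L_{2}\,\E\,\bar\Delta_{i}(z-x_{i}+y_{<i}+u_{i})+1/L_{2}\big).
\]
By \eqref{eq:domination} and \eqref{eq:small-variance} the last expectation is at most $2\kappa^{m}/m'$.
Now \eqref{eq:R-small} follows from \eqref{eq:parameters}.

\emph{Step 4.}
Let $\tilde V(n)=\E V(n+y_{A})$, so that $\|V(n)-\tilde V(n)\|^{2}\leq R(n)$.
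For $i\in A$, the laws of $y_{i}$ and $y_{i}+t_{i}$ differ by at most $2L/L_{1}=\epsilon/4$ in $\ell^{1}(\Z)$.
Hence $\|\tilde V(n+t_{i})-\tilde V(n)\|\leq\epsilon/4$ for all $n$, and so
\[
\bar R_{i}(z-x_{i})\leq 3\bar R(z-x_{i})+3\bar R(z-x_{i}+t_{i})+3\epsilon^{2}/16.
\]
Both $-x_{i}$ and $-x_{i}+t_{i}$ lie in $P_{i}^{s-1}(2L_{1})$.
We apply \eqref{eq:IH} to $R$ at each value of $z$, with $\eta=\delta$.
Apart from at most $M_{1}$ indices $i$, both values of $\bar R$ on the right-hand side are at most $\bar R(z)+\delta$.
Averaging over $i\in A$ and using \eqref{eq:R-small} we get
\[
\frac1m\sum_{i\in A}\E\,\bar R_{i}(z-x_{i})
\leq 6\Big(2\delta+\frac{4M_{1}}{m}\Big)+\frac{3\epsilon^{2}}{16}
\leq 18\delta+\frac{3\epsilon^{2}}{16}
<\frac{\epsilon^{2}}{2}.
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\section{Block selection}
\label{sec:selection}
We now show that along $K$ the sequence \eqref{eq:w} can be replaced by a periodic one.
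\begin{proposition}
\label{prop:periodic}
Let $K$ be an automatic set that is not sparse, $\epsilon>0$, and $Q$ a positive integer.
Then there is a finite convex combination $\Lambda$ of the sequences $\Lambda_{q}$ with $Q\mid q$ such that
\[
\limsup_{N\to\infty}\Big\|\frac1N\sum_{n=1}^{N}\big(w(k_{n})-\Lambda(k_{n})\big)\Big\|_{2}\leq 4\epsilon.
\]
\end{proposition}
The blocks are supplied by the next lemma, in which a window of random digits is split into $s$ interlaced parts.
\begin{lemma}
\label{lem:digits}
For all integers $\beta\geq 2$ and $s,Q\geq 1$ there are an integer $o\geq 1$, a multiple $Q'$ of $Q$, and a constant $C$ with the following property.
Let $j\geq 0$ and $\ell\geq 1$, and let $\xi_{k}$, $j\leq k<j+o\ell$, be independent, each uniformly distributed on a subset of $\{0,\dots,\beta-1\}$ with at least two elements.
Then the law of $\sum_{k}\xi_{k}\beta^{k}$ is a convex combination of translates of measures of blocks of order $s$ with constant $C$, all of which have $q_{s}=Q'\beta^{j}$ and $H=\beta^{j+o\ell}$.
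\end{lemma}
\begin{proof}
Put $Q_{0}=Q$, $o_{0}=0$, and
\[
o_{r}=o_{r-1}+Q_{r-1},
\qquad
Q_{r}=(\beta^{o_{r}})!,
\qquad 1\leq r\leq s.
\]
Since $Q_{r-1}<\beta^{o_{r}}$, we have $Q_{r-1}\mid Q_{r}$.
Let $o=o_{s}$, $Q'=Q_{s}$, $B=\beta^{o}$, and $q_{r}=Q_{r}\beta^{j}$.
Then
\[
\sum_{k}\xi_{k}\beta^{k}=\beta^{j}\sum_{r=1}^{s}\sum_{l=0}^{\ell-1}Z_{l,r}B^{l},
\qquad
Z_{l,r}=\sum_{o_{r-1}\leq k<o_{r}}\xi_{j+ol+k}\beta^{k}.
\]
The variables $Z_{l,r}$ are independent, and each is uniformly distributed on a subset of $[0,\beta^{o_{r}})$.

Every value of $Z_{l,r}$ is congruent modulo $Q_{r-1}$ to another one.
Indeed, choose an alternative for each of its $Q_{r-1}$ digits.
Among the resulting $Q_{r-1}$ increments, some non-empty subfamily has a sum divisible by $Q_{r-1}$.
A uniform distribution on at least two points is an average of uniform distributions on pairs.
Conditioning on the residue class, we see that the law of $Z_{l,r}$ is a convex combination of uniform distributions on pairs $\{y,y+c\}$ with $0<c<\beta^{o_{r}}$ and $Q_{r-1}\mid c$.
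Every such $c$ divides $Q_{r}$.

The law in question is thus a convex combination of translates of measures $\rho^{1}*\dots*\rho^{s}$, where $\rho^{r}$ is the law of $\beta^{j}\sum_{l<\ell}\omega_{l}c_{l,r}B^{l}$, the $\omega_{l}\in\{0,1\}$ are independent fair bits, and the $c_{l,r}$ are as above.
This measure is supported on $q_{r-1}\Z\cap[0,H]$, and $q_{r-1}\leq H$.

It remains to check \eqref{eq:admissible}.
Let $\eta=(1-|\widehat{\rho^{r}}(\theta)|^{2})^{1/2}$, and write $\|\cdot\|$ for the distance to the nearest integer.
Since $|\widehat{\rho^{r}}(\theta)|=\prod_{l}|\cos(\pi\theta\beta^{j}c_{l,r}B^{l})|$, we have $\|\theta\beta^{j}c_{l,r}B^{l}\|\leq\eta/2$, and therefore
\[
\|\theta q_{r}B^{l}\|\leq Q_{r}\eta/2
\quad\text{for } 0\leq l<\ell.
\]
If $Q_{r}B\eta\geq 1$, then $|1-e(\theta t)|\leq 2Q_{r}B\eta$ for all $t$.
Otherwise all these distances are less than $1/(2B)$, so each is exactly $B$ times the previous one.
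Hence $\|\theta q_{r}\|\leq B^{1-\ell}Q_{r}\eta/2$, and for $t\in q_{r}\Z$ we obtain
\[
|1-e(\theta t)|\leq 2\pi\frac{|t|}{q_{r}}\|\theta q_{r}\|\leq\pi B\frac{|t|}{H}\eta.
\]
So we can take $C=(\pi Q_{s}B)^{2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Take a deterministic automaton for $K$, with $S$ states, that reads the least significant digit first and whose answer is not affected by leading zeros \cite[\S5.2]{AS03}.
Call a strongly connected component of its transition graph \emph{thin} if from each of its states at most one digit leads back into the component.
Every other component has spectral radius greater than $1$.
By the Perron--Frobenius theorem there is $v\geq 1$ such that, for any two states in the same non-thin component, the number of words of length $v$ leading from the first to the second is either $0$ or at least $2$.
Let $\beta=b^{v}$, and let $\tau_{j}(n)$ be the state reached after reading the $j$ lowest base $\beta$ digits of $n$.

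We first note that $K$ does not concentrate in residue classes.
Let $0\leq r<\beta^{j}$.
The state $\tau_{j}(r)$ is also reached by a word of length $k<S$, representing an integer $r'$, say.
If $r+\beta^{j}h\in K$, then $r'+b^{k}h\in K$.
By \eqref{eq:growth} it follows that
\begin{equation}
\label{eq:non-concentration}
\limsup_{Y\to\infty}\frac{|K\cap[1,Y]\cap(r+\beta^{j}\Z)|}{|K\cap[1,Y]|}
\leq
\limsup_{Y\to\infty}\frac{|K\cap[1,b^{S}(\beta^{-j}Y+1)]|}{|K\cap[1,Y]|}
\lesssim_{K}\beta^{-\alpha j}.
\end{equation}

By Lemma~\ref{lem:finite-order}, $w$ has some order $s\geq 1$.
Let $o,Q',C$ be given by Lemma~\ref{lem:digits}, let $M=M_{C}(s,\epsilon,1)$, and fix an integer $J\geq(M+S+1)/\epsilon$.
We choose multiples $0=j_{1}<\dots<j_{J+1}$ of $o$ recursively and write
\[
q(i)=Q'\beta^{j_{i}},
\qquad
P(i)=q(i)\Z\cap[-\beta^{j_{i+1}},\beta^{j_{i+1}}].
\]
Given $j_{i}$, we take $j_{i+1}$ so large that two conditions hold.
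The first is that
\begin{equation}
\label{eq:long-window}
\Big\|\frac{1}{|P(i)|}\sum_{t\in P(i)}w(n+t)-\Lambda_{q(i)}(n)\Big\|_{2}\leq\epsilon
\quad\text{for all } n\in\Z,
\end{equation}
which is possible by \eqref{eq:walsh}.
The second is that the $n\in K$ for which $\tau_{j_{i}}(n)$ and $\tau_{j_{i+1}}(n)$ lie in the same thin component have upper density at most $1/(2J)$ in $K$.
For such $n$ the digits in positions $j_{i},\dots,j_{i+1}-1$ are determined by the lower ones.
So these $n$ occupy at most $\beta^{j_{i}}$ residue classes modulo $\beta^{j_{i+1}}$, and the second condition can be met by \eqref{eq:non-concentration}, because $\alpha>0$.
Put
\[
\Lambda=\frac1J\sum_{i=1}^{J}\Lambda_{q(i)}.
\]

Let $j=j_{J+1}$ and let $Y$ be large.
Remove from $K\cap[1,Y]$ the elements $n$ for which $\lfloor n/\beta^{j}\rfloor$ equals $0$ or $\lfloor Y/\beta^{j}\rfloor$.
There are at most $2\beta^{j}$ of them, so they do not affect the limit superior.
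Let $n$ be uniformly distributed on the remaining set.
Call $i\in\{1,\dots,J\}$ \emph{good} if $\tau_{j_{i}}(n)$ and $\tau_{j_{i+1}}(n)$ lie in the same non-thin component.
The automaton never returns to a component that it has left, so the expected number of indices that are not good is at most $S+1$.

Condition on $\lfloor n/\beta^{j}\rfloor$ and on $\tau_{0}(n),\dots,\tau_{j}(n)$.
This determines the set $I$ of good indices.
The $j$ lowest base $\beta$ digits of $n$ are now independent, the $k$-th one being uniformly distributed on the set of digits that lead from $\tau_{k}(n)$ to $\tau_{k+1}(n)$.
If $j_{i}\leq k<j_{i+1}$ with $i\in I$, then this set has at least two elements, by the choice of $v$.
By Lemma~\ref{lem:digits}, the conditional law of $n$ is a convex combination of measures $\delta_{a}*\nu_{I}$, where $\nu_{i}$ is the measure of a block of order $s$ with $P_{i}^{s}(1)=P(i)$.

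For each of these measures, Proposition~\ref{prop:block} and \eqref{eq:long-window} show that
\[
\|\nu_{I}w(a)-\nu_{I}\Lambda_{q(i)}(a)\|_{2}\leq 2\epsilon
\]
for all but at most $M$ indices $i\in I$.
For every other $i\leq J$ the left-hand side is at most $2$.
Averaging over $i$ and over the measures yields
\[
\|\E(w(n)-\Lambda(n))\|_{2}\leq 2\epsilon+\frac{2(M+S+1)}{J}\leq 4\epsilon.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts \eqref{it:log} and \eqref{it:conv}]
The sequence $\Lambda$ in Proposition~\ref{prop:periodic} is periodic.
Under the hypothesis of \eqref{it:conv}, the averages of $\Lambda(k_{n})$ therefore converge.
Since $\epsilon$ is arbitrary, the averages \eqref{eq:avg} form a Cauchy sequence.

By partial summation, Proposition~\ref{prop:periodic} also holds for logarithmic averages.
So for \eqref{it:log} it is enough to know that each value of $(k_{n}\bmod q)$ has a logarithmic frequency.
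This sequence is the output of a finite automaton on the words of a regular language, listed by length and then lexicographically.
Such sequences are morphic \cite{Rig00}, and every letter of a morphic sequence has a logarithmic frequency \cite{Bel08}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:digits}]
We check the hypotheses of \eqref{it:conv} and \eqref{it:rec}.
Let $K_{0}=K_{b,D}\cup\{0\}$.
For every $j$, an initial segment of $K_{0}$ is, up to $|D|^{j}$ elements, a disjoint union of translates of $K_{0}\cap[0,b^{j})$ by elements of $b^{j}K_{0}$.
For rational $\theta$ the numbers $a_{l}=|D|^{-1}\sum_{x\in D}e(\theta xb^{l})$ take finitely many values.
If $|a_{l}|<1$ infinitely often, then $\prod_{l<j}a_{l}\to 0$, and the averages of $e(\theta k_{n})$ tend to $0$.
Otherwise, since $0\in D$, there is $j$ such that $e(\theta xb^{l})=1$ for all $x\in D$ and $l\geq j$, and the averages tend to $\prod_{l<j}a_{l}$.
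Hence $(k_{n}\bmod q)$ has a limiting distribution for every $q$.

It is the limiting distribution of $\sum_{l<j}\xi_{l}b^{l}\bmod q$ for independent digits $\xi_{l}$ that are uniform on $D$.
Choose $l_{0}\geq 0$ and $p\geq 1$ with $b^{l+p}\equiv b^{l}\pmod q$ for $l\geq l_{0}$.
The first $l_{0}$ digits vanish with probability $|D|^{-l_{0}}$.
The others, taken $p$ at a time, define a random walk on $\Z/q\Z$ that stays put with positive probability, and so it equidistributes in a subgroup.
Thus the class $0$ has mass at least $|D|^{-l_{0}}/q$.
\end{proof}

\appendix
\section{Multiple recurrence}
\label{sec:rec}
Here we prove part \eqref{it:rec} of Theorem~\ref{thm:main}.
Let $f_{i}=1_{E}$ for all $i$, and put
\[
c(n)=\ip{w(n)}{1_{E}}\geq 0,
\qquad
c_{q}(n)=\ip{\Lambda_{q}(n)}{1_{E}}\geq 0.
\]
We use two known results.
Leibman's theorem \cite{Lei98} implies that $c(n)>0$ for some $n\geq 1$, for every action of a nilpotent group, every set of positive measure, and all polynomials vanishing at $0$.
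The theorem of Andreevski and Hern\'andez \cite[Theorem 1.1]{AH26} states that $c$ is the sum of a uniform limit of nilsequences and a sequence whose mean square over long intervals tends to $0$.

\begin{lemma}
\label{lem:positive}
There are $\delta>0$ and $Q\geq 1$ such that $c_{q}(n)\geq\delta$ whenever $Q\mid q$ and $Q\mid n$.
\end{lemma}
\begin{proof}
We first bound $c_{q}(0)$ from below by a compactness and averaging argument of the kind used in \cite{BHMP00}.
We claim that there is $m$ such that
\begin{equation}
\label{eq:uniform-rec}
\max_{1\leq n\leq m}c(tn)\geq 1/m
\quad\text{for all } t\geq 1.
\end{equation}
Otherwise there are $t_{m}$ with $c(t_{m}n)\to 0$ for every $n\geq 1$.
Expanding $p_{i,j}(tn)$ in the binomial coefficients $\binom{n}{r}$, $r\geq 1$, shows that $(g_{i}(tn))_{t\in\Z}$ is a polynomial sequence in a finitely generated subgroup $\Gamma\leq G^{\Z}$, with exponents vanishing at $0$.
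Let $\Gamma$ act on $X$ through the coordinate $t_{m}$, and let $\mu_{m}$ be the image of $\mu$ under the map $x\mapsto(1_{E}(\gamma^{-1}x))_{\gamma\in\Gamma}$.
Any weak limit point of the $\mu_{m}$ is a shift-invariant measure on $\{0,1\}^{\Gamma}$.
For this measure, the cylinder of the points with value $1$ at the identity has measure $\mu(E)$, and its correlations vanish for all $n\geq 1$.
This contradicts Leibman's theorem and proves \eqref{eq:uniform-rec}.

Sum \eqref{eq:uniform-rec} over $t=q,2q,\dots,Nq$.
Every integer occurs at most $m$ times as $tn$, so $\sum_{1\leq u\leq mN}c(qu)\geq N/m^{2}$.
Hence $c_{q}(0)\geq 3\delta$ for all $q$, where $\delta=1/(3m^{3})$.

Now let $\psi$ be a nilsequence that is uniformly within $\delta$ of the structured part of $c$, and let $\psi_{q}(n)$ be its mean on $n+q\Z$.
Then $|c_{q}-\psi_{q}|\leq\delta$ for all $q$.
An orbit closure in a nilmanifold consists of finitely many connected subnilmanifolds that are permuted cyclically, and on each of them all powers of the return map are uniquely ergodic \cite{Lei05}.
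So there is $Q$ such that $\psi_{q}=\psi_{Q}$ whenever $Q\mid q$.
If also $Q\mid n$, then
\[
c_{q}(n)\geq\psi_{Q}(0)-\delta\geq c_{Q}(0)-2\delta\geq\delta.
\qedhere
\]
\end{proof}

Let $\sigma>0$ be the lower density of $\{n : Q\mid k_{n}\}$.
Apply Proposition~\ref{prop:periodic} with this $Q$ and with $\epsilon=\sigma\delta/8$.
By Lemma~\ref{lem:positive} we have $\ip{\Lambda(n)}{1_{E}}\geq\delta 1_{Q\Z}(n)$, and so
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^{N}c(k_{n})\geq\sigma\delta-4\epsilon>0.
\]
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
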